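\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The super ADP, SCD unit balls and weak $\pi$-bases]{The Super Alternative Daugavet Property, SCD Unit Balls and Weak $\pi$-Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Daugavet property, super alternative Daugavet property, SCD sets, weak topology, denting points, unconditional basis}
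\subjclass[2020]{46B20, 46B03, 46B04, 46B22}

\begin{abstract}
We prove that every separable real Banach space containing $C[0,1]$ has an equivalent norm with the super alternative Daugavet property whose unit ball is slicely countably determined (SCD). This solves a problem of L\~oo and Perreau. It also shows that a convex SCD set need not have a countable $\pi$-base for its weak topology, answering a question asked by Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska in 2010.
The result cannot be strengthened from SCD to dentability: the unit ball of an infinite-dimensional real space with the super alternative Daugavet property is never the closed convex hull of its denting points.
On the other hand, for every $k>1$ there is a space with a $k$-unconditional basis whose unit ball is dentable and has no countable weak $\pi$-base.
Finally, we answer another question of L\~oo and Perreau by proving that the origin is an SCD point of the unit ball of every space with an unconditional basis.
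\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the Daugavet property (DP) if $\|\mathrm{Id}+T\|=1+\|T\|$ for every rank-one operator $T$ on $X$. It has the alternative Daugavet property (ADP) if, for each such $T$, this equality holds for some unimodular multiple of $T$. The first property is incompatible with most forms of regularity \cite{KSSW}, while the second is shared by $c_0$ and $\ell_1$ \cite{MO}. The monographs \cite{KMMP,Book} give a full account of both. All spaces in this paper are real.

An intermediate property was isolated by Langemets, L\~oo, Mart\'in, Perreau and Rueda Zoca \cite{LLMPR}. An infinite-dimensional Banach space $X$ has the \emph{super alternative Daugavet property} (super ADP) if
\[
\sup_{y\in W}\max_{\theta=\pm1}\|x+\theta y\|=2
\]
whenever $x\in S_X$ and $W$ is a nonempty relatively weakly open subset of $B_X$. It lies strictly between the DP and the ADP, and the known results place it close to the DP. For instance, it excludes both Asplundness and the convex point of continuity property \cite{LLMPR}.

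One of the main tools in this area is the notion of a slicely countably determined (SCD) set, due to Avil\'es, Kadets, Mart\'in, Mer\'i and Shepelska \cite{AKMMS}. A bounded convex set is SCD if it has countably many slices such that every slice contains one of them. The unit ball of a space with the DP is never SCD \cite[Example~2.13]{AKMMS}, whereas a space with the ADP and an SCD unit ball has numerical index one \cite[Theorem~4.4]{AKMMS}. Replacing slices by relatively weakly open sets in the definition gives the existence of a countable $\pi$-base for the weak topology, and for convex sets this implies SCD \cite[Proposition~2.21]{AKMMS}. Whether the converse holds was asked in \cite[Section~7]{AKMMS} and again in \cite{KPW}. L\~oo and Perreau \cite{LP} recently found a non-convex counterexample and recorded the convex case as open.

The two topics meet in \cite[Theorem~1.5]{LP}, which states that the unit ball of an infinite-dimensional space with the super ADP has no countable weak $\pi$-base. This led L\~oo and Perreau to ask whether such a ball can be SCD \cite[Question~5.2]{LP}. They suggested looking among spaces with a $1$-unconditional basis, whose unit balls are SCD by \cite{KMMW}. Ribeiro and Rodr\'iguez-Vidanes \cite{RR} closed this route. They proved that the super ADP is incompatible with $k$-unconditional bases for $k<3/2$, and that the unit ball of a space with a $1$-unconditional basis has a countable weak $\pi$-base. The general question remained open. We show that the answer is positive, and that examples can be found in every separable space containing $C[0,1]$.

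\begin{theorem}\label{thm:main}
Every separable Banach space containing an isomorphic copy of $C[0,1]$ has an equivalent norm with the super ADP whose unit ball is SCD.
\end{theorem}

By the results quoted above, such a norm has numerical index one, and its unit ball is a convex SCD set with no countable weak $\pi$-base. So the question from \cite{AKMMS} has a negative answer as well.

The two requirements in Theorem~\ref{thm:main} pull in opposite directions. Our norm is the supremum norm of a sequence of functions on the Cantor set. To make the ball SCD, we attach to it countably many small caps, near whose tips some of these functions are forced to be uniformly close to prescribed signs. The super ADP asks that the value of a function at a suitable point can always be pushed to $1$ or to $-1$ by a weakly small perturbation. This is possible because we arrange that overlapping caps never prescribe opposite signs. The remaining difficulty is that the inequalities defining the caps involve functionals which admit no such perturbations. We make these functionals redundant by realizing each of them as a limit of point evaluations.

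Several ingredients have precedents. A single cap is attached to a ball with the DP in \cite[Section~3]{LLMPR}, and sequences of caps occur in Schachermayer's renormings with property $\alpha$ \cite{Sch}. Realizing a norming family as limits of free coordinates is in the spirit of the lush renormings of spaces containing $c_0$ \cite{BKMM}. Separable spaces containing $C[0,1]$ are also known to admit norms with the DP \cite[Corollary~8.4.12]{Book}.

The simplest way to obtain an SCD ball is to make it dentable, that is, the closed convex hull of its denting points. We prove that this cannot work for Theorem~\ref{thm:main}: the unit ball of an infinite-dimensional space with the super ADP is never dentable (Theorem~\ref{thm:not-dentable}). Dentability does not produce countable $\pi$-bases, however. An independent and much shorter construction gives, for each $k>1$, a space with a $k$-unconditional basis whose unit ball is dentable and has no countable weak $\pi$-base (Corollary~\ref{cor:k-unc}). Thus the $\pi$-base theorem of \cite{RR} fails for every constant larger than $1$, even among SCD balls.

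Our last result concerns SCD points. It is shown in \cite{RR} that, for every $k>1$, the unit ball of a space with a $k$-unconditional basis may fail to be SCD. The stronger problem \cite[Question~5.5]{LP}, whether the unit ball of a space with an unconditional basis can have no SCD points at all, is left open there. We show that it cannot (Theorem~\ref{thm:origin}).

We do not know whether Theorems~\ref{thm:main} and~\ref{thm:not-dentable} hold for complex scalars. Nor do we know whether every infinite-dimensional space with the super ADP is isomorphic to a space with the DP.

Section~\ref{sec:prelim} fixes the terminology and lists the known results that we use. The caps are built in Section~\ref{sec:caps}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:dentable} treats dentable balls, and Section~\ref{sec:points} treats SCD points.

\section{Preliminaries}\label{sec:prelim}

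We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of a Banach space $X$. A \emph{slice} of a bounded set $A$ is a nonempty intersection of $A$ with an open half-space. A basis is \emph{$k$-unconditional} if multiplying the coordinates by scalars of modulus at most one increases the norm by a factor of at most $k$.

\begin{definition}
Let $A$ be a nonempty bounded convex subset of a Banach space.
\begin{enumerate}
\item[(i)] A point $x\in A$ is an \emph{SCD point} of $A$ if there are slices $S_n$ of $A$ such that $x\in\cconv\{x_n:n\in\N\}$ for every choice of $x_n\in S_n$.
\item[(ii)] The set $A$ is \emph{SCD} if one sequence of slices works in \textup{(i)} for all $x\in A$. Equivalently, every slice of $A$ contains some $S_n$.
\item[(iii)] A \emph{weak $\pi$-base} of $A$ is a family of nonempty relatively weakly open subsets of $A$ such that every nonempty relatively weakly open subset contains one of them.
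\end{enumerate}
\end{definition}

SCD points were introduced in \cite{LLMR}, and the equivalence in (ii) is \cite[Proposition~2.2]{AKMMS}. By Bourgain's lemma, every nonempty relatively weakly open subset of $A$ contains a convex combination of slices. This has the following standard consequence; see \cite[Proposition~2.18]{AKMMS} and its proof.

\begin{lemma}\label{lem:open}
In \textup{(i)} and \textup{(ii)} above, the slices $S_n$ may be replaced by nonempty relatively weakly open subsets of $A$.
\end{lemma}

A point of $A$ is \emph{denting} if it lies in slices of $A$ of arbitrarily small diameter. Strongly exposed points are denting. We call $A$ \emph{dentable} if it is the closed convex hull of its denting points. We shall use the following known facts.

\begin{enumerate}
\item[(F1)] Separable dentable sets are SCD \cite[Proposition~2.8]{AKMMS}. Every separable Banach space has an equivalent locally uniformly rotund (LUR) norm \cite[Theorem~II.2.6]{DGZ}, and the unit ball of such a norm is dentable.
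\item[(F2)] A separable Banach space containing a copy of $C[0,1]$ contains a complemented copy of it \cite{Pel}. Moreover, $C(K)$ is isomorphic to $C[0,1]$ for every uncountable compact metric space $K$ (Milutin's theorem, see \cite[Chapter~4]{AK}).
\item[(F3)] If $a\in S_X$ satisfies $\max_{\theta=\pm1}\|x+\theta a\|=2$ for all $x\in S_X$, then $|g(a)|=1$ for every extreme point $g$ of $B_{X^*}$ \cite[Chapter~2]{KMMP}.
\end{enumerate}

We denote the Cantor set by $\Delta$, and the set of continuous functions from $\Delta$ to $\{-1,1\}$ by $\mathcal U$. The set $\mathcal U$ is countable, and $B_{C(\Delta)}=\cconv\,\mathcal U$. Finite products of Banach spaces carry the maximum norm unless we say otherwise. If $t$ is a finite or infinite sequence, then $t|_n$ denotes its first $n$ terms.

\section{Convex bodies with compatible caps}\label{sec:caps}

We construct symmetric convex bodies $T_n\subset[-2,2]^n$. Each of them has a pair of opposite caps in its last coordinate, and each cap is labelled with a list of sign functions.

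For $t\in\R^m$, we say that an index $i$ is \emph{active} if $|t_i|>1$. The \emph{pattern} $p(t)\in\{-1,0,1\}^m$ is defined by $p(t)_i=\sign t_i$ if $i$ is active and $p(t)_i=0$ otherwise. Put
\[
J_{-1}=(-\infty,-1],\qquad J_0=[-1,1],\qquad J_1=[1,\infty).
\]
The \emph{cells} of $\R^m$ are the sets $Q_p=\prod_{i\le m}J_{p_i}$ with $p\in\{-1,0,1\}^m$. An interior point of $Q_p$ has pattern $p$ and belongs to no other cell.

Together with $T_n$ we shall choose a number $\delta_n\in(0,1/2)$ and a label $w^n=(w^n_1,\dots,w^n_n)\in\mathcal U^n$. Once these objects are defined for $n\le m$, the following notions make sense.

\begin{definition}
A point $t\in T_m$ is \emph{settled} if $|t_i|=1+2\delta_i$ for every active index $i$. It is \emph{strictly settled} if, in addition, $|t_i|\neq1$ for all $i$. A pair $(\tau,w)\in T_m\times\mathcal U^r$, where $r\ge m$, is \emph{admissible} if $\tau$ is strictly settled and
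\[
w_j=p(\tau)_i\,w^i_j\qquad\text{whenever $i$ is active for $\tau$ and $j\le i$.}
\]
\end{definition}

We start from $T_0=\R^0=\{0\}$. Suppose that $T_{n-1}$ has been defined and that an admissible pair $(\tau^n,w^n)\in T_{n-1}\times\mathcal U^n$ has been selected; the selection rule is given below. Write $p^n=p(\tau^n)$. Choose $\gamma_n\in(0,1]$ such that $[\tau^n_i-\gamma_n,\tau^n_i+\gamma_n]\subset J_{p^n_i}$ for all $i<n$, and set
\[
\delta_n=\frac{\gamma_n}{12n},\qquad d_n(t)=\sum_{i<n}\dist(t_i,J_{p^n_i}),\qquad h_n(t)=1-\frac{d_n(t)}{6n}\qquad(t\in\R^{n-1}).
\]
The function $h_n$ is concave, it is affine on every cell, and $1/2\le h_n\le1$ on $T_{n-1}$. The points of $T_{n-1}$ at which it equals $1$ form the set $N_n=T_{n-1}\cap Q_{p^n}$. Define
\begin{gather*}
R_n=\{(t,s):t\in T_{n-1},\ -h_n(-t)\le s\le h_n(t)\},\\
a_n=(\tau^n,1+2\delta_n),\qquad T_n=\conv\big(R_n\cup\{a_n,-a_n\}\big).
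\end{gather*}
The sets $R_n$ and $T_n$ are compact, convex and symmetric, and
\begin{equation}\label{eq:sandwich}
T_{n-1}\times[-\tfrac12,\tfrac12]\subset T_n\subset T_{n-1}\times[-1-2\delta_n,1+2\delta_n].
\end{equation}

The pairs $(\tau^n,w^n)$ are selected as follows. Fix a surjection $n\mapsto(m(n),l(n))$ from $\N$ onto $(\N\cup\{0\})\times\N$ with $m(n)<n$. As soon as $T_m$ is defined, fix a countable dense subset $\mathcal D_m$ of the set of admissible pairs in $T_m\times\mathcal U^m$, and enumerate it, allowing repetitions. It is nonempty, since every pair $(0,w)$ is admissible. At step $n$, take the $l(n)$-th pair $(\tau,w)$ of $\mathcal D_{m(n)}$. Extend $\tau$ by zeros to obtain $\tau^n$, and extend $w$ by constant functions $\one$ to obtain $w^n$. The resulting pair is admissible by \eqref{eq:sandwich}. In this way,
\begin{equation}\label{eq:book}
\text{for every $(\tau,w)\in\mathcal D_m$ there is $n>m$ with $\tau^n|_m=\tau$ and $w^n|_m=w$.}
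\end{equation}

If $t\in T_m$ and $n$ is active for $t$, we measure the height of $t$ in the $n$-th cap by
\[
\lambda_n(t)=\frac{|t_n|-1}{2\delta_n}\in(0,1].
\]
The first lemma says that the cap is exactly a cone over $N_n$.

\begin{lemma}\label{lem:cone}
Let $t\in T_n$. If $|t_n|\le1$, then $t\in R_n$. If $t_n>1$, then
\[
t=\lambda_n(t)\,a_n+(1-\lambda_n(t))\,(b,1)\qquad\text{for some }b\in N_n.
\]
\end{lemma}

\begin{proof}
Since $0\in R_n$, every point of $T_n$ lies on a segment joining a point of $R_n$ to $a_n$ or to $-a_n$. By symmetry, it is enough to examine the segment from a point $(z,s)\in R_n$ to $a_n$. Its last coordinate takes the value $1$ at exactly one point,
\[
(b,1)=\nu a_n+(1-\nu)(z,s),\qquad 0\le\nu<1.
\]
We have $2\delta_n\nu=(1-\nu)(1-s)\ge(1-\nu)d_n(z)/(6n)$, that is,
\[
(1-\nu)d_n(z)\le\nu\gamma_n.
\]
For $i<n$, let $z_i'$ be the point of $J_{p^n_i}$ nearest to $z_i$. The last inequality allows us to write $(1-\nu)(z_i-z_i')=\nu e_i$ with $|e_i|\le\gamma_n$. Then
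\[
b_i=\nu(\tau^n_i+e_i)+(1-\nu)z_i'\in J_{p^n_i}.
\]
Hence $b\in N_n$ and $(b,1)\in R_n$. The part of the segment between $(z,s)$ and $(b,1)$ therefore lies in $R_n$, and the remaining points have the stated form.
\end{proof}

It follows that caps which overlap carry compatible labels.

\begin{lemma}\label{lem:compatible}
Let $t\in T_m$, and let $n$ be active for $t$. Then $p(t|_{n-1})=p(t)_n\,p^n$. Consequently, if $i<n$ is also active for $t$, then
\[
p(t)_i\,w^i_j=p(t)_n\,w^n_j\qquad\text{for all }j\le i.
\]
\end{lemma}

\begin{proof}
Put $\sigma=p(t)_n$. By Lemma~\ref{lem:cone}, the point $\sigma t|_{n-1}$ is a convex combination of $\tau^n$, with positive weight, and a point of $Q_{p^n}$. Since $\tau^n$ is interior to $Q_{p^n}$, so is $\sigma t|_{n-1}$, and its pattern is $p^n$. If $i<n$ is active for $t$, it is thus active for $\tau^n$, and admissibility gives $w^n_j=p^n_iw^i_j=\sigma p(t)_iw^i_j$ for $j\le i$.
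\end{proof}

The next lemma is the reason for making $h_n$ affine on cells.

\begin{lemma}\label{lem:settled}
For every cell $Q$ of $\R^n$, each point of $T_n\cap Q$ is a convex combination of settled points of $T_n\cap Q$.
\end{lemma}

\begin{proof}
We argue by induction, the case $n=0$ being trivial. Write $Q=Q'\times J$ and let $(z,s)\in T_n\cap Q$. By symmetry, we may assume that $J=J_0$ or $J=J_1$.

Suppose first that $|s|\le1$, so that $(z,s)\in R_n$. By the induction hypothesis, $z=\sum_l\mu_lz^l$, where the $z^l\in T_{n-1}\cap Q'$ are settled, $\mu_l>0$ and $\sum_l\mu_l=1$. Since $h_n$ is affine on $Q'$ and on $-Q'$,
\[
(z,h_n(z))=\sum_l\mu_l\,(z^l,h_n(z^l)),\qquad (z,-h_n(-z))=\sum_l\mu_l\,(z^l,-h_n(-z^l)).
\]
All points on the right-hand sides are settled and belong to $T_n\cap(Q'\times J_0)$, and $(z,s)$ lies between the two points on the left. This proves the claim when $J=J_0$. If $J=J_1$, then $s=h_n(z)=1$. This forces $h_n(z^l)=1$ for all $l$, and the first identity is the required decomposition.

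Suppose now that $s>1$. Then $Q'=Q_{p^n}$ by Lemma~\ref{lem:compatible}, and $(z,s)$ lies between $a_n$ and a point $(b,1)$ with $b\in T_{n-1}\cap Q'=N_n$. The point $a_n$ is settled and belongs to $Q$, and $(b,1)\in T_n\cap Q$ is covered by the previous case.
\end{proof}

We now let the caps act on functions. Put $Z_m=\R^m\times C(\Delta)^m$, and let $C_m$ be the closed convex set of all $(t,v)\in Z_m$ such that $t\in T_m$, $\|v_j\|\le1$ for $j\le m$, and
\begin{equation}\label{eq:lock}
\|t_n\one-\delta_nw^n_jv_j\|\le1+\delta_n\qquad(1\le j\le n\le m).
\end{equation}
Suppose that $t\in T_m$ and $\|v_j\|\le1$. If $n$ is not active for $t$, then \eqref{eq:lock} holds automatically. If $n$ is active, then \eqref{eq:lock} is equivalent to
\begin{equation}\label{eq:lock2}
p(t)_n\,w^n_jv_j\ge2\lambda_n(t)-1\qquad\text{on }\Delta.
\end{equation}
In particular, every admissible pair in $T_m\times\mathcal U^m$ belongs to $C_m$.

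The following proposition contains everything that we need about these sets. Parts (i) and (ii) will make the unit ball SCD, and part (iii) will give the super ADP.

\begin{proposition}\label{prop:C}
Let $m\in\N$.
\begin{enumerate}
\item[(i)] $C_m=\cconv\,\mathcal D_m$.
\item[(ii)] We have $(a_m,w^m)\in C_m$. If $0<\eta<1$ and $(t,v)\in C_m$ satisfies $t_m>1+2\delta_m(1-\eta)$, then $\|(t,v)-(a_m,w^m)\|\le4\eta$.
\item[(iii)] Let $(t,v)\in C_m$, let $j\le m$, and let $O\subset\Delta$ be nonempty and open. Then there are points $(t,v^r)\in C_m$ converging weakly to $(t,v)$ such that each $|v^r_j|$ takes the value $1$ somewhere in $O$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $(t,v)\in C_m$. If $j\le m$ and some index $n\ge j$ is active for $t$, put $\omega_j=p(t)_nw^n_j\in\mathcal U$. By Lemma~\ref{lem:compatible}, this function does not depend on the choice of $n$. If there is no such index, put $\omega_j=\one$.

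(i) We must show that $(t,v)\in\cconv\,\mathcal D_m$. We first reduce to the case in which $t$ is settled. By Lemma~\ref{lem:settled}, $t=\sum_l\mu_lt^l$ is a convex combination of settled points of $T_m\cap Q_{p(t)}$. An index that is active for some $t^l$ is active for $t$, with the same sign. For each $n$ that is active for $t$, let
\[
L_n=\{l:\text{$n$ is active for }t^l\}.
\]
The number $p(t)_nt^l_n$ equals $1+2\delta_n$ if $l\in L_n$, and it equals $1$ otherwise. Hence
\begin{equation}\label{eq:weights}
\sum_{l\in L_n}\mu_l=\lambda_n(t).
\end{equation}
Moreover, if $n<n'$ are active for $t$, then $L_{n'}\subset L_n$. Indeed, for $l\in L_{n'}$, Lemma~\ref{lem:compatible} shows that $t^l|_{n'-1}$ and $t|_{n'-1}$ have the same pattern.

Let $j\le m$. If no index $n\ge j$ is active for $t$, set $v^l_j=v_j$ for all $l$. Otherwise, let $n$ be the least such index. By \eqref{eq:lock2} we have $2\lambda_n(t)-1\le\omega_jv_j\le1$, so
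\[
v_j=\lambda_n(t)\,\omega_j+(1-\lambda_n(t))\,v_j'\qquad\text{for some }v_j'\in B_{C(\Delta)}.
\]
Set $v^l_j=\omega_j$ for $l\in L_n$, and $v^l_j=v'_j$ for $l\notin L_n$. By \eqref{eq:weights}, we have $(t,v)=\sum_l\mu_l(t^l,v^l)$. If $n'\ge j$ is active for $t^l$, then $l\in L_{n'}\subset L_n$, and therefore $v^l_j=\omega_j=p(t^l)_{n'}w^{n'}_j$. Thus \eqref{eq:lock2} holds for $(t^l,v^l)$, and $(t^l,v^l)\in C_m$.

We may therefore assume that $t$ is settled. Let $n$ be its last active index, with $n=0$ if there is none. For this $t$, the conditions \eqref{eq:lock2} say precisely that $v_j=\omega_j$ for $j\le n$. Since $B_{C(\Delta)}=\cconv\,\mathcal U$, we may also assume that $v\in\mathcal U^m$. Put $t'=p(t)_n(a_n,0,\dots,0)$ if $n\ge1$, and $t'=0$ if $n=0$. Then $t'\in T_m$ is strictly settled, and $p(t')=p(t)$ by Lemma~\ref{lem:compatible}. For $0<\eta<1$, the point $(1-\eta)t+\eta t'$ is again strictly settled and has the same pattern, so it forms an admissible pair with $v$. Letting $\eta\to0$ shows that $(t,v)$ lies in the closure of $\mathcal D_m$.

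(ii) The pair $(a_m,w^m)$ is admissible, so it lies in $C_m$. If $t_m>1+2\delta_m(1-\eta)$, then $\lambda_m(t)>1-\eta$. Since $T_m\subset[-2,2]^m$, Lemma~\ref{lem:cone} gives $\|t-a_m\|\le4\eta$. By \eqref{eq:lock2}, we also have $\|v_j-w^m_j\|\le2\eta$ for all $j\le m$.

(iii) Choose pairwise disjoint nonempty clopen sets $O_r\subset O$, $r\in\N$. Obtain $v^r$ from $v$ by replacing $v_j$ with $\omega_j$ on $O_r$ and changing nothing else. For every active $n\ge j$, the left-hand side of \eqref{eq:lock2} becomes $1$ on $O_r$, so $(t,v^r)\in C_m$. The sequence $(v^r_j-v_j)_r$ is bounded and disjointly supported, hence weakly null in $C(\Delta)$.
\end{proof}

\section{The super ADP with an SCD unit ball}\label{sec:main}

In this section, $Y$ is a nonzero separable Banach space whose unit ball is SCD. We build a space $X$ whose unit ball is assembled from the sets $B_Y\times C_m$, and whose norm is computed by point evaluations alone.

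Let $\Omega$ be the vector space of all triples $x=(y,t,v)$, where $y\in Y$, $t\in c_0$, and $v=(v_j)_{j=1}^\infty$ is a bounded sequence in $C(\Delta)$. We write $y(x)$, $t_n(x)$ and $v_j(x)$ for the coordinates of $x$ when needed. For $m\ge0$, put
\[
P_mx=(y,t|_m,v|_m)\in Y\times Z_m,
\]
with the convention $C_0=Z_0=\{0\}$. Fix a countable $1$-norming subset of $B_{Y^*}$, a countable dense subset of the polar of each $T_n$, and a countable dense subset of $\Delta$. Let $G_m$ consist of the functionals
\[
x\mapsto y^*(y),\qquad x\mapsto\varphi(t|_n),\qquad x\mapsto\frac{t_n-\delta_nw^n_j(\zeta)v_j(\zeta)}{1+\delta_n}\qquad(1\le j\le n\le m),
\]
where $y^*$, $\varphi$ and $\zeta$ range over these three kinds of sets, respectively. The sets $G_m$ are countable and increasing, each $g\in G_m$ depends only on $P_mx$, and
\begin{equation}\label{eq:describe}
P_mx\in B_Y\times C_m\iff\max_{j\le m}\|v_j\|\le1\ \text{ and }\ |g(x)|\le1\text{ for all }g\in G_m.
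\end{equation}
Here an empty maximum is $0$. Since $[-\frac12,\frac12]^n\subset T_n$ and $\delta_n<1/2$, we also have
\begin{equation}\label{eq:small}
|g(x)|\le\|y\|+2\|t\|_\infty+\tfrac12\max_{j\le m}\|v_j\|\qquad(g\in G_m).
\end{equation}

Choose $g_j\in G_{j-1}$, $j\in\N$, in such a way that each element of $\bigcup_mG_m$ occurs infinitely often. Put $u_j(x)=v_j-g_j(x)\one$, and define
\[
X=\Big\{x\in\Omega:\lim_{j\to\infty}\|u_j(x)\|=0\Big\},\qquad\|x\|=\sup_{j\in\N}\|v_j(x)\|.
\]

\begin{lemma}\label{lem:space}
The following statements hold.
\begin{enumerate}
\item[(i)] $X$ is a Banach space, and $\Phi x=(y,t,(u_j(x))_j)$ defines an isomorphism from $X$ onto $Y\times c_0\times c_0(C(\Delta))$.
\item[(ii)] For every $m\ge0$ we have $P_m(B_X)\subset B_Y\times C_m$, and there is a bounded linear operator $E_m\colon Y\times Z_m\to X$ with $P_mE_m=\mathrm{Id}$ and $E_m(B_Y\times C_m)\subset B_X$.
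\item[(iii)] $\|x-E_mP_mx\|\to0$ for every $x\in X$, and $\|f-fE_mP_m\|\to0$ for every $f\in X^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x\in X$ and $g\in\bigcup_mG_m$. For the infinitely many $j$ with $g_j=g$, we have $|g(x)|\le\|v_j\|+\|u_j(x)\|$. Therefore $|g(x)|\le\|x\|$. By \eqref{eq:describe}, $\|x\|\le1$ implies $P_mx\in B_Y\times C_m$ for all $m$. It follows that $\|y\|\le\|x\|$, $\|t\|_\infty\le2\|x\|$ and $\|u_j(x)\|\le2\|x\|$. So $\|\cdot\|$ is a norm and $\|\Phi\|\le2$.

Conversely, let $(y,t,u)\in Y\times c_0\times c_0(C(\Delta))$ have norm at most one. Since $g_j$ depends only on $P_{j-1}x$, the equations $v_j=u_j+g_j(x)\one$ determine $v$ recursively. By \eqref{eq:small},
\[
\|v_j\|\le4+\tfrac12\max_{i<j}\|v_i\|,
\]
whence $\|v_j\|\le8$ for all $j$. Thus $\Phi$ is bijective and $\|\Phi^{-1}\|\le8$, which proves (i).

The recursion also shows that $P_mx$ and $(y,t|_m,u_1(x),\dots,u_m(x))$ determine each other, linearly and continuously. For $\xi\in Y\times Z_m$, let $E_m\xi$ be the unique $x\in X$ such that $P_mx=\xi$, and $t_n(x)=0$ and $u_n(x)=0$ for all $n>m$. Then $E_m$ is bounded and linear. The operator $\Phi E_mP_m\Phi^{-1}$ truncates both sequences after the $m$-th term. This gives (iii), because the dual of a $c_0$-sum is the $\ell_1$-sum of the duals.

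Finally, let $\xi\in B_Y\times C_m$ and $x=E_m\xi$. Suppose that $n>m$ and $P_{n-1}x\in B_Y\times C_{n-1}$. Then $\|v_n\|=|g_n(x)|\le1$ by \eqref{eq:describe}, and $t|_n=(t|_{n-1},0)\in T_n$ by \eqref{eq:sandwich}. The index $n$ is not active, so the new inequalities in \eqref{eq:lock} hold, and $P_nx\in B_Y\times C_n$. By induction, $\|x\|\le1$. This completes the proof of (ii).
\end{proof}

\begin{proposition}\label{prop:superADP}
The space $X$ has the super ADP.
\end{proposition}

\begin{proof}
Let $x\in S_X$, let $W\subset B_X$ be nonempty and relatively weakly open, and let $\varepsilon>0$. Choose $j\in\N$ and a nonempty open set $O\subset\Delta$ such that $|v_j(x)|>1-\varepsilon$ on $O$. By Lemma~\ref{lem:space}, there are $m\ge j$ and $(y,t,v)\in B_Y\times C_m$ with $E_m(y,t,v)\in W$.

Let $(t,v^r)$ be given by Proposition~\ref{prop:C}(iii). The vectors $z_r=E_m(y,t,v^r)$ lie in $B_X$ and converge weakly to $E_m(y,t,v)$, so $z_r\in W$ for some $r$. Since $v_j(z_r)=v^r_j$, there is $\zeta\in O$ with $|v_j(z_r)(\zeta)|=1$. Therefore
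\[
\max_{\theta=\pm1}\|x+\theta z_r\|\ge|v_j(x)(\zeta)|+1>2-\varepsilon.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:SCD}
The unit ball of $X$ is SCD.
\end{proposition}

\begin{proof}
Let $(S_q)_{q=1}^\infty$ be slices of $B_Y$ such that every slice of $B_Y$ contains one of them. For $n,q\in\N$ and integers $r\ge2$, put
\[
V_{n,q,r}=\big\{x\in B_X:y(x)\in S_q,\ t_n(x)>1+2\delta_n(1-1/r)\big\}.
\]
This set is relatively weakly open in $B_X$. It is nonempty, as it contains $E_n(y,a_n,w^n)$ for every $y\in S_q$. By Lemma~\ref{lem:open}, it is enough to find, for given $f\in S_{X^*}$ and $\varepsilon>0$, one of these sets on which $f>1-4\varepsilon$.

Choose $m\ge1$ with $\|f-fE_mP_m\|<\varepsilon$, and write
\[
fE_m(y,t,v)=y^*(y)+F(t,v),\qquad\text{where }y^*\in Y^*\text{ and }F\in Z_m^*.
\]
Since $P_m(B_X)\subset B_Y\times C_m$, we have $\|y^*\|+\sup F(C_m)>1-\varepsilon$. By Proposition~\ref{prop:C}(i), there is $(\tau,w)\in\mathcal D_m$ such that
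\[
\|y^*\|+F(\tau,w)>1-\varepsilon.
\]
Let $n>m$ be given by \eqref{eq:book}. Choose $q$ such that $y^*>\|y^*\|-\varepsilon$ on $S_q$, and choose $r\ge2$ with $4\|F\|/r<\varepsilon$.

Let $x=(y,t,v)\in V_{n,q,r}$. By Proposition~\ref{prop:C}(ii), the point $(t|_n,v|_n)$ is within $4/r$ of $(a_n,w^n)$. Hence $(t|_m,v|_m)$ is within $4/r$ of $(\tau,w)$, and
\[
f(x)>y^*(y)+F(t|_m,v|_m)-\varepsilon>\|y^*\|+F(\tau,w)-3\varepsilon>1-4\varepsilon.\qedhere
\]
\end{proof}

Only the isomorphic type of $X$ remains to be identified.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X_0$ be separable and contain a copy of $C[0,1]$. By (F2), $X_0$ is isomorphic to $Y\times C[0,1]$ for some separable space $Y$. We may assume that $Y\ne\{0\}$, because $C[0,1]$ is isomorphic to $\R\times C[0,1]$. By (F1), we may renorm $Y$ so that $B_Y$ is SCD. The corresponding space $X$ has the super ADP and an SCD unit ball, by Propositions~\ref{prop:superADP} and~\ref{prop:SCD}.

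Let $K$ be the one-point compactification of the disjoint union of $\N$ and $\N\times\Delta$. Then $C(K)$ is isomorphic to $\R\times c_0\times c_0(C(\Delta))$, and hence to $c_0\times c_0(C(\Delta))$. It is also isomorphic to $C[0,1]$ by (F2). Lemma~\ref{lem:space}(i) now shows that $X$ is isomorphic to $X_0$.
\end{proof}

Combining Theorem~\ref{thm:main} with \cite[Theorem~1.5]{LP} and \cite[Theorem~4.4]{AKMMS}, we obtain the following.

\begin{corollary}
Every separable Banach space containing a copy of $C[0,1]$ has an equivalent norm with numerical index one whose unit ball is SCD and has no countable weak $\pi$-base.
\end{corollary}

\section{Dentable unit balls}\label{sec:dentable}

We first show that dentability cannot take the place of the SCD property in Theorem~\ref{thm:main}. The idea is that two suitably chosen denting points behave like adjacent vertices of a polytope.

\begin{theorem}\label{thm:not-dentable}
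If $X$ is an infinite-dimensional Banach space with the super ADP, then $B_X$ is not dentable.
\end{theorem}

\begin{proof}
Let $A$ be the set of denting points of $B_X$, and suppose that $B_X=\cconv\,A$. Let $K$ be the set of extreme points of $B_{X^*}$. Every $a\in A$ has relative weak neighborhoods of arbitrarily small diameter, so the super ADP and (F3) give
\[
|g(a)|=1\qquad(a\in A,\ g\in K).
\]
Distinct points of $A$ are therefore at distance $2$. Each $a\in A$ thus lies in a slice containing no other point of $A$, and so $a\notin\cconv(A\setminus\{a\})$.

Fix $a\in A$. By the Hahn--Banach theorem, there is $\phi\in X^*$ with
\[
\inf\{\phi(a-c):c\in A\setminus\{a\}\}=2.
\]
The inequality
\begin{equation}\label{eq:expose}
\|a-x\|\le\phi(a-x)
\end{equation}
holds for $x\in A$, and hence for all $x\in B_X$. Choose $b\in A\setminus\{a\}$ with $\phi(a-b)<3$, and choose $g_0\in K$ with $g_0(a)=1$ and $g_0(b)=-1$.

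We claim that $H=\cconv(A\setminus\{a,b\})$ does not meet the line through $a$ and $b$. Suppose that $z=sa+(1-s)b\in H$. Since $z\ne b$ and $2s-1=g_0(z)\ge-1$, we have $s>0$. Take $z_n\in\conv(A\setminus\{a,b\})$ converging to $z$. Grouping the terms of $z_n$ according to the value of $g_0$, we can write, for large $n$,
\[
z_n=s_nx_n+(1-s_n)x_n',\qquad s_n=\frac{1+g_0(z_n)}2\longrightarrow s,
\]
where $x_n\in\conv(A\setminus\{a,b\})$, $g_0(x_n)=1$ and $x_n'\in B_X$. Put $\eta_n=\|z-z_n\|/s_n$, so that $\eta_n\to0$. If $g\in K$ satisfies $g(a)=g(b)=1$, then $g(z)=1$ and
\[
0\le s_n(1-g(x_n))\le1-g(z_n)\le s_n\eta_n.
\]
Hence $1\le g(a+b-x_n)\le1+\eta_n$. If instead $g(a)=-g(b)$, then $|g(a+b-x_n)|\le1$. As $K$ is symmetric and norming, we conclude that $\|a+b-x_n\|\le1+\eta_n$. Applying \eqref{eq:expose} to $(a+b-x_n)/(1+\eta_n)$ gives
\[
\liminf_n\phi(x_n-b)\ge\liminf_n\|x_n-b\|\ge\liminf_n g_0(x_n-b)=2.
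\]
Since also $\phi(a-x_n)\ge2$, we obtain $\phi(a-b)\ge4$. This contradicts the choice of $b$ and proves the claim.

Let $x_0=(a+b)/2$. We show next that $x_0$ has a relatively weakly open neighborhood $W$ in $B_X$ such that $\|y-x_0\|\le1/2$ for all $y\in W$. Otherwise, since $\conv A$ is norm dense in $B_X$, there is a net of convex combinations
\[
y_\alpha=\lambda_\alpha a+\mu_\alpha b+\nu_\alpha c_\alpha,\qquad c_\alpha\in H,
\]
converging weakly to $x_0$ with $\|y_\alpha-x_0\|>1/2$. We may assume that the coefficients converge to $\lambda$, $\mu$ and $\nu$. If $\nu=0$, then $(y_\alpha)$ converges in norm, which is impossible. If $\nu>0$, then $(c_\alpha)$ converges weakly to $(x_0-\lambda a-\mu b)/\nu$. This point belongs both to $H$ and to the line through $a$ and $b$, contrary to the claim.

Finally, $x=(a-b)/2$ lies in $S_X$ and satisfies $\|x\pm x_0\|=1$. Therefore $\|x\pm y\|\le3/2$ for all $y\in W$, and $X$ fails the super ADP.
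\end{proof}

If the super ADP is not required, there are dentable balls with no countable weak $\pi$-base. One obtains them by rounding the two ends of a cylinder.

\begin{proposition}\label{prop:cylinder}
Let $Y$ be a separable Banach space and $\varepsilon>0$. There is an equivalent norm on $Y\times\R$ whose unit ball $B$ is the closed convex hull of its strongly exposed points and satisfies
\[
B_Y\times[-1,1]\subset B\subset B_Y\times[-1-\varepsilon,1+\varepsilon].
\]
If $B_Y$ has no countable weak $\pi$-base, then neither has $B$.
\end{proposition}

\begin{proof}
Let $\rho\le\|\cdot\|$ be an equivalent LUR norm on $Y$. For $M>0$, define
\[
\psi_n(y,s)=\max\Big\{0,\ |s|-1+\frac{\rho(y)-1}{n}\Big\},\qquad
\Theta(y,s)=\|y\|^2+M\sum_{n=1}^\infty2^{-n}\psi_n(y,s)^2,
\]
and let $B=\{\Theta\le1\}$. The function $\Theta$ is even, convex, and Lipschitz on bounded sets. All the $\psi_n$ vanish on $B_Y\times[-1,1]$, which gives the first inclusion. If $n>2/\varepsilon$ and $|s|\ge1+\varepsilon$, then $\psi_n(y,s)\ge\varepsilon/2$. So the second inclusion holds for large $M$. Then $B$ is the unit ball of an equivalent norm, with unit sphere $\{\Theta=1\}$.

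Let $x=(y,s)$ satisfy $\Theta(x)=1$ and $|s|>1$, and let $f$ be a norm-one functional with $f(x)=1$. Take $x_i=(y_i,s_i)\in B$ with $f(x_i)\to1$, and put $z_i=(x+x_i)/2$. The norm of $z_i$ tends to $1$, so $\Theta(z_i)\to1$ and
\[
\tfrac12\Theta(x)+\tfrac12\Theta(x_i)-\Theta(z_i)\longrightarrow0.
\]
By convexity, the same limit relation holds for each $\psi_n^2$. Since $\psi_n$ is convex and nonnegative, this implies $\psi_n(x_i)\to\psi_n(x)$ and $\psi_n(z_i)\to\psi_n(x)$. Using two values of $n$ for which $\psi_n(x)>0$, we get
\[
|s_i|\to|s|,\qquad|s+s_i|\to2|s|,\qquad\rho(y_i)\to\rho(y),\qquad\rho(y+y_i)\to2\rho(y).
\]
As $\rho$ is LUR, $x_i\to x$. Thus $x$ is strongly exposed.

If $(y,s)\in B$ and $\|y\|<1$, then $\Theta(y,\pm1)<1$. Hence $(y,s)$ lies between two points $(y,\pm s')$ of the unit sphere with $s'>1$, and these are strongly exposed. Such points $(y,s)$ are dense in $B$, so $B$ is the closed convex hull of its strongly exposed points.

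Finally, $B_Y\times(-1,1)$ is relatively weakly open in $B$, and its projection onto $B_Y$ is continuous and open for the weak topologies. Given a weak $\pi$-base of $B$, the projections of its members contained in $B_Y\times(-1,1)$ therefore form a weak $\pi$-base of $B_Y$.
\end{proof}

\begin{corollary}\label{cor:k-unc}
For every $k>1$, there is a Banach space with a $k$-unconditional basis whose unit ball is dentable, and hence SCD, but has no countable weak $\pi$-base.
\end{corollary}

\begin{proof}
By \cite[Theorem~6.3]{RR}, there is a space $Y$ with a $\sqrt k$-unconditional basis whose unit ball is not SCD. In particular, $B_Y$ has no countable weak $\pi$-base. Adding the vector $(0,1)$ gives a $\sqrt k$-unconditional basis of $Y\times\R$. This basis is $k$-unconditional for the norm provided by Proposition~\ref{prop:cylinder} with $1+\varepsilon=\sqrt k$.
\end{proof}

The same proposition yields an isometric companion to Theorem~\ref{thm:main}.

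\begin{corollary}
Every separable Banach space is isometric to a $1$-complemented subspace of a separable Banach space with the super ADP and an SCD unit ball.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:cylinder} and (F1), the given space is $1$-complemented in a nonzero separable space $Y$ with an SCD unit ball. Let $X$ be the space associated with $Y$ in Section~\ref{sec:main}. By Lemma~\ref{lem:space}(ii), $E_0$ is an isometric embedding of $Y$ into $X$, and $E_0P_0$ is a contractive projection onto its range.
\end{proof}

\section{SCD points and unconditional bases}\label{sec:points}

We close with the negative answer to \cite[Question~5.5]{LP}. The proof combines a Lindel\"of argument with the mechanism behind the classical fact that spaces with the DP have no unconditional basis \cite{Kadets,KSSW}.

\begin{theorem}\label{thm:origin}
Let $X$ be a Banach space with an unconditional basis, and let $A\subset X$ be nonempty, bounded, convex and symmetric. Then $0$ is an SCD point of $A$. In particular, $0$ is an SCD point of the unit ball of every Banach space isomorphic to a subspace of $X$.
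\end{theorem}

\begin{proof}
Fix $\delta>0$. Call a set $H\subset B_{X^*}$ \emph{small} if there is a countable family of nonempty relatively weakly open subsets of $A$ such that each $f\in H$ satisfies $f\le\delta$ on some member of the family. We claim that $B_{X^*}$ is small.

Countable unions of small sets are small, and the weak$^*$ topology of $B_{X^*}$ is second countable. Hence the union $O$ of all small relatively weak$^*$ open subsets of $B_{X^*}$ is small. Suppose that $K=B_{X^*}\setminus O$ is nonempty. No nonempty relatively weak$^*$ open subset $U$ of $K$ is small, since otherwise $U\cup O$ would be a small open set larger than $O$. Using the symmetry of $A$, we deduce the following: for every such $U$, every nonempty relatively weakly open set $V\subset A$ and every $\theta\in\{-1,1\}$, there are $f\in U$ and $x\in V$ with $\theta f(x)>\delta$.

Let the basis be $k$-unconditional, with canonical projections $\Pi_N$. We choose $x_n\in A$, integers $N_1<N_2<\cdots$, and nonempty relatively open subsets $U_1\supset U_2\supset\cdots$ of $K$ such that
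\[
(-1)^nf(x_n)>\delta\qquad(f\in U_n).
\]
Take $N_1=1$, and obtain $x_1$ and $U_1$ from the previous paragraph. Given $x_n$, $N_n$ and $U_n$, apply that paragraph to $U_n$, to $\theta=(-1)^{n+1}$ and to
\[
V=\{x\in A:\|\Pi_{N_n}(x-x_n)\|<2^{-n}\}.
\]
This gives $x_{n+1}\in V$ and $U_{n+1}\subset U_n$. Put $e_n=x_{n+1}-x_n$, and choose $N_{n+1}>N_n$ with $\|e_n-\Pi_{N_{n+1}}e_n\|<2^{-n}$.

The vectors $b_n=(\Pi_{N_{n+1}}-\Pi_{N_n})e_n$ are disjointly supported, and $\sum_n\|e_n-b_n\|\le2$. For every $M\in\N$ and $f\in U_{M+1}$, it follows that
\[
2\delta M<f\Big(\sum_{n=1}^M(-1)^{n+1}e_n\Big)\le k\Big\|\sum_{n=1}^Mb_n\Big\|+2\le k(\diam A+2)+2.
\]
This fails for large $M$, which proves the claim.

Let $(V_n)$ enumerate the union of the families given by the claim for $\delta=1,\frac12,\frac13,\dots$. If $y_n\in V_n$ for all $n$, then $\inf_nf(y_n)\le0$ for every $f\in X^*$. By the Hahn--Banach theorem, $0\in\cconv\{y_n:n\in\N\}$, and Lemma~\ref{lem:open} shows that $0$ is an SCD point of $A$. The last assertion follows because isomorphic embeddings preserve slices and closed convex hulls.
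\end{proof}

\end{document}
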